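\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ini}{{\rm ini}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\Large\bf The run-and-tumble limit of a model with biochemical pathway:\\ a proof by summation over paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bacterial run-and-tumble motion is described by two kinetic equations. In the first, the tumbling frequency depends on the derivative of a signal along the path of the cell. In the second, it depends on an internal methylation level. Perthame, Tang and Vauchelet showed that the first equation is the limit of the second when adaptation is fast and the response is stiff.

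We give a short proof of their theorem. The two solutions are integrals over the same set of broken paths. Along each path, one only has to take the limit of a scalar differential equation, and dominated convergence does the rest. No moment estimate, compactness argument or entropy is needed. The convergence obtained is pointwise and strong, under fewer assumptions.

The same scheme applies when methylation is subject to noise.
\end{abstract}

\section{Introduction}

A swimming bacterium alternates straight runs and sudden changes of velocity, at a frequency which it adjusts to a given signal $M(x,t)$. In the velocity-jump description \cite{ODA,DS}, the density $\bar p(x,v,t)$ of cells with position $x\in\RR^d$ and velocity $v$ in a bounded set $V\subset\RR^d$ solves
\begin{equation}\label{eq:lim}
\p_t\bar p+v\cdot\nabla_x\bar p=\int_V\Big[T\big(D_tM(x,v',t),v,v'\big)\,\bar p(x,v',t)-T\big(D_tM(x,v,t),v',v\big)\,\bar p(x,v,t)\Big]\ud v',
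\end{equation}
where $D_tM(x,v,t)=\p_tM+v\cdot\nabla_xM$ is the path-wise gradient of the signal.

Models with a biochemical pathway \cite{EO,STY} do not postulate that cells measure this gradient. Each cell carries a methylation level $m>0$, which relaxes towards $M$, and tumbles at a frequency determined by $m-M$. When adaptation is fast and the response is stiff, the density $p_\e(x,v,m,t)$ solves
\begin{equation}\label{eq:p}
\begin{cases}
\p_tp_\e+v\cdot\nabla_xp_\e+\dfrac1\e\p_m\big(f(m-M)p_\e\big)=\mathcal Q_\e(p_\e),\\[5pt]
p_\e(x,v,m=0,t)=0,
\end{cases}
\end{equation}
with a small parameter $\e>0$ and
\[
\mathcal Q_\e(p)=\int_V\Big[\Lambda\Big(\frac{m-M}\e,v,v'\Big)p(x,v',m,t)-\Lambda\Big(\frac{m-M}\e,v',v\Big)p(x,v,m,t)\Big]\ud v'.
\]

Perthame, Tang and Vauchelet \cite{PTV} derived \eqref{eq:lim} from \eqref{eq:p} as $\e\to0$. They write the equation in the variable $y=(m-M)/\e$, prove an $L^\infty$ bound and a bound on the second moment in $y$, extract weakly convergent subsequences, and identify the limit from a stationary equation in $y$. For a fixed initial datum that moment starts at order $\e^{-2}$, so there is also an initial layer. Blaustein \cite{B} obtained $L^1$ convergence with rates by a relative entropy method. His theorem concerns the model with noise and linear adaptation, with $m\in\RR$, $M\in W^{2,\infty}$ and well-prepared data; it allows more general kernels and unbounded velocities. A fast adaptation limit for a model in which the signal is coupled to the cells is studied by Liao \cite{L}.

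Our purpose is to prove the theorem of \cite{PTV} without these estimates. Once the path of a cell is prescribed, its methylation level solves an ordinary differential equation. The set of possible paths does not depend on $\e$; only their weights do, and the weights are uniformly bounded. It is therefore enough to take the limit along one path.

The tools are classical. The expansion in the number of tumbles is the Dyson--Phillips series \cite{Ph}. Passing to the limit term by term in a collision series, under a fixed majorant, is the method of Gallavotti \cite{G} and Lanford \cite{La} for the Boltzmann--Grad limit. Kagan, Strickler and Villemonais \cite{KSV} use a related jump-by-jump argument to average fast ergodic dynamics, with a pure jump process as the limit. The variable $y$ is taken from \cite{EO,PTV}, and variation of constants for the internal state appears in \cite{RS,B}. What we add is the observation that these tools alone give the whole theorem.

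The results are stated in Section~\ref{sec:results}. The main theorem is proved in Sections~\ref{sec:sum} and~\ref{sec:path}. Section~\ref{sec:noise} treats the variant with noise, and Section~\ref{sec:comments} contains some comments.

\section{The limit of fast adaptation and stiff response}\label{sec:results}

\paragraph{Assumptions.}
A bar denotes integration over $m\in(0,\infty)$, and $|V|$ is the measure of $V$. The initial datum of \eqref{eq:p} satisfies
\begin{equation}\label{as:ini}
p^\ini\ge0,\qquad \bar p^\ini\in L^1\cap L^\infty(\RR^d\times V).
\end{equation}
For the coefficients, we suppose that
\begin{gather}
M\in C^1_{\rm b}\big(\RR^d\times[0,\infty)\big),\qquad M\ge m_->0,\label{as:M}\\
f(r)=-rG(r),\qquad G\in C^1_{\rm b}(\RR),\qquad G\ge g_->0,\label{as:f}\\
\Lambda(y,v,v')\text{ is measurable and continuous in }y,\qquad 0\le\Lambda\le\lambda_+.\label{as:L}
\end{gather}
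All of these are assumed in \cite{PTV}. That paper also asks for $m^2p^\ini\in L^1$, for $\p_y\Lambda<0$ and for a positive lower bound on $\Lambda$, none of which we use.

By a solution of \eqref{eq:lim} or \eqref{eq:p} we mean a weak solution which is bounded in $L^1$ on bounded time intervals. As usual for linear transport, this amounts to Duhamel's formula along characteristics.

\paragraph{The main result.}
The following statement contains Theorem 2.1 of \cite{PTV}.

\begin{theorem}[Limit equation]\label{th:main}
Assume \eqref{as:ini}--\eqref{as:L}. Let $p_\e$ solve \eqref{eq:p} with datum $p^\ini$, and let $\bar p_0$ solve \eqref{eq:lim} with datum $\bar p^\ini$ and
\begin{equation}\label{eq:T}
T(u,v,v')=\Lambda\Big(-\frac u{G(0)},v,v'\Big).
\end{equation}
Let $t_*>0$ and $D=\RR^d\times V\times(0,t_*)$. Then
\begin{itemize}
\item[(i)] $0\le\bar p_\e(x,v,t)\le e^{\lambda_+|V|t}\|\bar p^\ini\|_\infty$;
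\item[(ii)] as $\e\to0$, $\bar p_\e\to\bar p_0$ almost everywhere, in $L^r(D)$ for $1\le r<\infty$, and in $L^\infty(D)$-weak-$\star$;
\item[(iii)] $p_\e\rightharpoonup\bar p_0\,\delta\big(m=M(x,t)\big)$ as measures on $D\times[0,\infty)$, against every bounded continuous test function.
\end{itemize}
\end{theorem}

\paragraph{Internal noise.}
Random methylation events lead to the equation
\begin{equation}\label{eq:noise}
\begin{cases}
\p_tp_\e+v\cdot\nabla_xp_\e+\dfrac1\e\p_m\big(f(m-M)p_\e\big)=\e\,\p^2_{mm}p_\e+\mathcal Q_\e(p_\e),\\[5pt]
f(-M)p_\e-\e^2\p_mp_\e=0\quad\text{at }m=0.
\end{cases}
\end{equation}
For this equation we recover Theorem 2.2 of \cite{PTV}, with the same improvements.

\begin{theorem}[Limit equation with noise]\label{th:noise}
Theorem~\ref{th:main} holds with \eqref{eq:noise} in place of \eqref{eq:p}, and with \eqref{eq:T} replaced by
\begin{equation}\label{eq:Tnoise}
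T(u,v,v')=\sqrt{\frac{G(0)}{2\pi}}\int_\RR\Lambda(y,v,v')\,e^{-\frac{G(0)}2\left(y+\frac u{G(0)}\right)^2}\ud y.
\end{equation}
\end{theorem}

\paragraph{Principle of the proof.}
The difficulty in \eqref{eq:p} is that $p_\e$ concentrates at $m=M$ on the very scale at which $\Lambda((m-M)/\e,\cdot,\cdot)$ varies. We avoid this product by integrating over the \emph{initial} methylation level instead of the current one. The measure of integration is then independent of $\e$, and the integrand has a pointwise limit.

\section{The sum over paths}\label{sec:sum}

Fix $(x,v,t)$ with $t>0$. A \emph{path} $\gamma$ arriving at this point consists of $n\ge0$ tumbling times $0<t_1<\dots<t_n<t$ and of earlier velocities $v_0,\dots,v_{n-1}\in V$. With $t_0=0$, $t_{n+1}=t$ and $v_n=v$, we set
\[
v(s)=v_i\ \text{ for }t_i<s\le t_{i+1},\qquad X(s)=x-\int_s^tv(\sigma)\ud\sigma,\qquad u(s)=D_tM\big(X(s),v(s),s\big).
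\]
The function $u$ is bounded and left-continuous on $(0,t]$. Away from the $t_i$ it is the derivative of $M(X(s),s)$. We integrate over paths by
\begin{equation}\label{eq:dgamma}
\int\ud\gamma=\sum_{n\ge0}\int_{0<t_1<\dots<t_n<t}\ud t_1\cdots\mathrm dt_n\int_{V^n}\ud v_0\cdots\mathrm dv_{n-1},
\qquad\text{so that}\qquad\int\lambda_+^n\ud\gamma=e^{\lambda_+|V|t}.
\end{equation}

A cell which follows $\gamma$ and starts with methylation level $\mu>0$ has the level $m_\e(s)$ given by
\begin{equation}\label{eq:ode}
\e\,\dot m_\e=f\big(m_\e-M(X(s),s)\big),\qquad m_\e(0)=\mu.
\end{equation}
This solution exists on $[0,t]$ because $f$ is $C^1$ with linear growth, and it stays positive because $f(-M)>0$. We put $y_\e(s)=\big(m_\e(s)-M(X(s),s)\big)/\e$ and define the weights
\begin{align*}
W_\e&=\prod_{i=1}^n\Lambda\big(y_\e(t_i),v_i,v_{i-1}\big)\,\exp\Big(-\int_0^t\!\!\int_V\Lambda\big(y_\e(s),v',v(s)\big)\ud v'\ud s\Big),\\
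W_0&=\prod_{i=1}^nT\big(u(t_i),v_i,v_{i-1}\big)\,\exp\Big(-\int_0^t\!\!\int_VT\big(u(s),v',v(s)\big)\ud v'\ud s\Big).
\end{align*}
Both lie in $[0,\lambda_+^n]$.

\begin{lemma}\label{lem:sum}
For almost every $(x,v,t)$ and every bounded Borel function $\phi$,
\begin{align}
\int_0^\infty\phi(m)\,p_\e(x,v,m,t)\ud m&=\iint\phi\big(m_\e(t)\big)\,W_\e\;p^\ini\big(X(0),v_0,\mu\big)\ud\mu\ud\gamma,\label{eq:sum}\\
\bar p_0(x,v,t)&=\iint W_0\;p^\ini\big(X(0),v_0,\mu\big)\ud\mu\ud\gamma.\label{eq:sum0}
\end{align}
\end{lemma}

\begin{proof}
Let $K(t)$ be the gain part of $\mathcal Q_\e$, whose norm on $L^1$ is at most $\lambda_+|V|$. Let $U(t,s)$ be the solution operator of \eqref{eq:p} with the gain part removed. The method of characteristics gives
\begin{equation}\label{eq:run}
\int_0^\infty\phi(m)\,[U(t,s)h](x,v,m)\ud m=\int_0^\infty\phi\big(m_\e(t)\big)\,e^{-\int_s^t\int_V\Lambda(y_\e(\sigma),v',v)\ud v'\ud\sigma}\,h\big(x-(t-s)v,v,\mu\big)\ud\mu,
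\end{equation}
where $m_\e$ is computed along the straight run and starts from $m_\e(s)=\mu$. The boundary condition ensures that no mass enters at $m=0$. In particular $U(t,s)$ has norm at most $1$ on $L^1$.

We iterate Duhamel's formula $p_\e(t)=U(t,0)p^\ini+\int_0^tU(t,s)K(s)p_\e(s)\ud s$. After $N$ steps the remainder is $O\big((\lambda_+|V|t)^N/N!\big)$ in $L^1$. Hence $p_\e=\sum_{n\ge0}p^n$, where
\[
p^0(t)=U(t,0)p^\ini,\qquad p^n(t)=\int_0^tU(t,t_n)K(t_n)p^{n-1}(t_n)\ud t_n.
\]
By induction, $p^n$ gives the paths with $n$ tumbles in \eqref{eq:sum}. For $n=0$ this is \eqref{eq:run}. In the step from $n-1$ to $n$, the operator $K(t_n)$ leaves $x$ and $m$ unchanged, multiplies by $\Lambda(y_\e(t_n),v_n,v_{n-1})$ and integrates over $v_{n-1}$. Then, by \eqref{eq:run}, $U(t,t_n)$ continues the solution of \eqref{eq:ode} over $[t_n,t]$ and supplies the exponential factor for that interval.

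The same computation without the variable $m$ gives \eqref{eq:sum0}. There the gain term evaluates $D_tM$ at the incoming velocity $v_{i-1}=v(t_i)$, which produces the factor $T(u(t_i),v_i,v_{i-1})$.
\end{proof}

We modify $p^\ini$ on a null set so that $\bar p^\ini\le\|\bar p^\ini\|_\infty$ everywhere, and from now on we use \eqref{eq:sum}--\eqref{eq:sum0} as representatives of the solutions.

\section{The limit along one path}\label{sec:path}

The only asymptotic computation in the proof is the following.

\begin{lemma}\label{lem:path}
For each path $\gamma$, each $\mu>0$ and each $s\in(0,t]$, we have $y_\e(s)\to-u(s)/G(0)$ as $\e\to0$.
\end{lemma}

\begin{proof}
Set $a_\e=G(\e y_\e)$. Equation \eqref{eq:ode} reads $\e\dot y_\e=-a_\e y_\e-u$, and $|y_\e(0)|=C/\e$ with $C=|\mu-M(X(0),0)|$. Variation of constants gives
\begin{equation}\label{eq:voc}
y_\e(s)=y_\e(0)\,e^{-\frac1\e\int_0^sa_\e}-\int_0^{s/\e}u(s-\e\tau)\,e^{-\int_0^\tau a_\e(s-\e\sigma)\ud\sigma}\ud\tau.
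\end{equation}
Since $a_\e\ge g_-$, the first term is at most $C\e^{-1}e^{-g_-s/\e}$ in absolute value, and the integrand in the second is at most $\|u\|_\infty e^{-g_-\tau}$. These bounds hold at every time. Thus $\e y_\e\to0$, and hence $a_\e\to G(0)$, uniformly on $[s/2,s]$. In \eqref{eq:voc} the first term tends to $0$. As $u$ is left-continuous, the integral tends by dominated convergence to $\int_0^\infty u(s)e^{-G(0)\tau}\ud\tau=u(s)/G(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\textbf{The majorant.} The integrand in \eqref{eq:sum} is bounded by $\|\phi\|_\infty\lambda_+^np^\ini(X(0),v_0,\mu)$, which does not depend on $\e$. Its integral is $\|\phi\|_\infty P$, where
\[
P(x,v,t)=\int\lambda_+^n\,\bar p^\ini\big(X(0),v_0\big)\ud\gamma.
\]
By \eqref{eq:dgamma},
\[
P(x,v,t)\le e^{\lambda_+|V|t}\|\bar p^\ini\|_\infty,\qquad\iint P(x,v,t)\ud x\ud v=e^{\lambda_+|V|t}\|\bar p^\ini\|_1.
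\]
For the second formula, integrate first in $x$, of which $X(0)$ is a translate. So $P\in L^1\cap L^\infty(D)$, and (i) follows from $0\le\bar p_\e\le P$.

\smallskip\noindent\textbf{Passing to the limit.} Let $\phi(x,v,m,t)$ be bounded and continuous, and fix $(x,v,t)\in D$. By Lemma~\ref{lem:path}, $m_\e(t)=M(x,t)+\e y_\e(t)\to M(x,t)$. By the same lemma, \eqref{as:L} and \eqref{eq:T}, we have $W_\e\to W_0$. Therefore, for every $(\gamma,\mu)$,
\begin{equation}\label{eq:key}
\phi\big(x,v,m_\e(t),t\big)\,W_\e\longrightarrow\phi\big(x,v,M(x,t),t\big)\,W_0.
\end{equation}
Dominated convergence in \eqref{eq:sum}, together with \eqref{eq:sum0}, gives
\[
\int_0^\infty\phi\,p_\e\ud m\longrightarrow\phi\big(x,v,M(x,t),t\big)\,\bar p_0(x,v,t)
\]
at every point of $D$. The left-hand side is bounded by $\|\phi\|_\infty P$. Hence the convergence also holds in $L^r(D)$ for $1\le r<\infty$ and in $L^\infty(D)$-weak-$\star$. Taking $\phi=1$ gives (ii), and integrating over $D$ gives (iii).
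\end{proof}

\section{The effect of noise}\label{sec:noise}

We now prove Theorem~\ref{th:noise}. Equation \eqref{eq:ode} is replaced by the diffusion reflected at $0$,
\[
\mathrm dm_\e=\frac1\e f\big(m_\e-M(X(s),s)\big)\ud s+\sqrt{2\e}\ud B+\mathrm dL,\qquad m_\e(0)=\mu.
\]
Here $B$ is a standard Brownian motion, and the nondecreasing process $L$ grows only when $m_\e=0$. We use the standard Feynman--Kac representation for the no-flux problem (see \cite[Chapters 1--2]{F}): the solution operator of \eqref{eq:noise} without its gain term is given by \eqref{eq:run}, with this $m_\e$ and an expectation on the right-hand side.

By the Markov property at the times $t_i$, the proof of Lemma~\ref{lem:sum} then gives \eqref{eq:sum} with $\EE[\phi(m_\e(t))W_\e]$ in place of $\phi(m_\e(t))W_\e$. Formula \eqref{eq:sum0} and the majorant are unchanged. So it remains only to prove \eqref{eq:key} in expectation, for fixed $(\gamma,\mu)$ and with $T$ given by \eqref{eq:Tnoise}.

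\paragraph{The fluctuation.}
Write $g=G(0)$, and let $Z_\e$ solve $\mathrm dZ_\e=-\frac g\e Z_\e\ud s+\sqrt{2/\e}\ud B$ with $Z_\e(0)=0$. This is a centered Gaussian process with
\begin{equation}\label{eq:cov}
\EE\big[Z_\e(s)Z_\e(s')\big]=\frac1g\Big(e^{-g|s-s'|/\e}-e^{-g(s+s')/\e}\Big).
\end{equation}
Extending $B$ by $0$ to negative times and integrating by parts, we find
\[
\sqrt\e\,Z_\e(s)=\sqrt2\int_0^\infty ge^{-g\tau}\big(B(s)-B(s-\e\tau)\big)\ud\tau.
\]
For every continuous path $B$, it follows that $\e Z_\e^2$ and $\e Z_\e$ tend to $0$ uniformly on $[0,t]$. In the next two paragraphs such a path is fixed, and $o(1)$ is uniform on $[0,t]$.

\paragraph{The boundary is not reached.}
Until $m_\e$ first vanishes, $\ell=m_\e-\e Z_\e$ is $C^1$ and satisfies $\e\dot\ell=f(m_\e-M)+g\e Z_\e$. Let $\delta=\frac12\min(\mu,m_-)$, so that $\ell(0)>\delta$. At a time where $\ell=\delta$, we would have $\e\dot\ell\ge g_-m_-/2-o(1)>0$. Hence, for small $\e$, $\ell$ stays above $\delta$ and $m_\e\ge\delta-o(1)>0$. Thus $L$ does not act on $[0,t]$.

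\paragraph{The drift.}
Write $G(\e y_\e)-g=\theta\,\e y_\e$, with $|\theta(s)|\le\|G'\|_\infty$. Then $w_\e=y_\e-Z_\e$ satisfies
\[
\e\dot w_\e=-G(\e y_\e)y_\e+gZ_\e-u=-\tilde a_\e w_\e-\tilde u_\e,
\]
where
\[
\tilde a_\e=G(\e y_\e)+\theta\e Z_\e=G(\e w_\e)+o(1),\qquad\tilde u_\e=u+\theta\e Z_\e^2=u+o(1).
\]
So \eqref{eq:voc} holds for $w_\e,\tilde a_\e,\tilde u_\e$, with $w_\e(0)=y_\e(0)$ and with $\tilde a_\e\ge g_-/2$ for small $\e$. As in Lemma~\ref{lem:path}, we get first $\e w_\e\to0$ and $\tilde a_\e\to g$ uniformly on $[s/2,s]$, and then $w_\e(s)\to-u(s)/g$, for every $s\in(0,t]$. In particular $m_\e(t)\to M(x,t)$ almost surely.

\paragraph{The weight.}
Let $s_1,\dots,s_k$ be distinct times in $(0,t]$. By \eqref{eq:cov} and the previous paragraph, $(y_\e(s_1),\dots,y_\e(s_k))$ converges in law to a vector of independent Gaussian variables with means $-u(s_j)/g$ and variance $1/g$. Formula \eqref{eq:Tnoise} is the average of $\Lambda$ under such a law. Therefore the expectation of the product in $W_\e$ tends to the product in $W_0$.

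Let $I_\e$ and $I_0$ be the double integrals in the exponents of $W_\e$ and $W_0$. The cases $k=1$ and $k=2$, with dominated convergence in the time variables, give $\EE I_\e\to I_0$ and $\EE I_\e^2\to I_0^2$. Hence $I_\e\to I_0$ in probability. All factors being bounded, \eqref{eq:key} holds in expectation, and Theorem~\ref{th:noise} is proved.\qed

\section{Comments on the mechanism}\label{sec:comments}

Formula \eqref{eq:voc} shows where the path-wise gradient comes from. Up to the factor $-1/G(0)$ and a vanishing error, $y_\e$ is an average of $D_tM$ over the recent past of the cell, with a memory of length $\e/G(0)$. At a tumble, that past belongs to the run which is ending. This is why the gain term of \eqref{eq:lim} involves the incoming velocity. The initial layer is the first term of \eqref{eq:voc}; it needs no separate treatment because the weights are bounded whatever the size of $y_\e$.

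The argument uses that $M$ is given and that $\Lambda$ is bounded. It provides no rate of convergence. For rates under stronger assumptions on the signal and the data, see \cite{B}.

\end{document}
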